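\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\mo}{\mathcal{O}}
\newcommand{\me}{\mathcal{E}}
\newcommand{\ms}{\mathcal{S}}
\newcommand{\mh}{\mathcal{H}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\mn}{\mathcal{N}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\bl}{\mathbb{L}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title{A short proof of Yuan's theorem on motivic measures of moduli of 1-dimensional sheaves.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} Yuan showed that the motivic measure of a moduli stack of 1-dimensional sheaves on a rational surface agrees, up to a shift and in low codimension, with that of a Hilbert scheme of points. We give a short proof which needs fewer hypotheses. One induction treats all supports at once, whether reducible, singular or non-reduced.

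\section{Introduction.}
Fix a smooth complex projective rational surface $X$ with a polarization, and write $K$ for its canonical bundle. For a nontrivial effective line bundle $L$ and an integer $\chi$, let $\mm(L,\chi)$ be the stack of stable 1-dimensional sheaves with determinant $L$ and Euler characteristic $\chi$, and let $M(L,\chi)$ be its coarse space. Let $X^{[n]}$ be the Hilbert scheme of $n$ points, and let $\mh^n=X^{[n]}\times B\mathbb{G}_m$ be the corresponding stack of rank one sheaves.

As in \cite{Y1}, we call $L$ \emph{$K$-negative} if $K.\Gamma<0$ for every component $\Gamma$ of every curve in $|L|$. Let $\rho_L$ be the codimension in $|L|$ of the set of non-integral curves, with $\rho_L=\infty$ if there are none. Given a motivic measure $\mu_A$ with values in a ring $A$, put $\bl=\mu_A(\mathbb{A}^1)$, and let $A_r\subset A$ be the subgroup generated by the measures of stacks of dimension at most $r$.

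\begin{thm}[Theorem \ref{main} and Corollary \ref{scheme}]\label{intro}
Suppose that $L$ is $K$-negative and that $|L|$ contains an integral curve. Suppose that $K.L\leq\chi_0<0$, where $\chi_0=\pm\chi+L.L'$ for some line bundle $L'$. Put
\[n=\tfrac12L.(L+K)-\chi_0,\qquad m=\min\{\rho_L,\ -\chi_0,\ \chi_0-K.L+1\}.\]
Then for every motivic measure
\begin{equation}\label{st}
\mu_A(\mm(L,\chi))\equiv\bl^{2\chi_0-K.L+1}\mu_A(\mh^n)\pmod{A_{L^2-m}}.
\end{equation}
If we pass to coarse spaces by the rule
\begin{equation}\label{rule}
\mu_A(M(L,\chi))=(\bl-1)\,\mu_A(\mm(L,\chi)),
\end{equation}
this becomes
\begin{equation}\label{sc}
\mu_A(M(L,\chi))\equiv\bl^{2\chi_0-K.L+1}\mu_A(X^{[n]})\pmod{A_{L^2+1-m}}.
\end{equation}
\end{thm}

This contains the main theorem of \cite{Y1} (Theorem 5.11 there). That theorem also assumes $L^2\geq0$, one of four conditions on $(X,L)$, and a condition on $L+K$. It has $\chi_0-K.L$ in place of $\chi_0-K.L+1$, and its constant $\rho_L$ is at most ours (Remark \ref{sharp}).

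The rule \eqref{rule} is used tacitly in \cite{Y1} and is stated in \cite[\S3.1]{Y3}. We display it because its analogue for general $\mathbb{G}_m$-gerbes fails in the Grothendieck ring, by examples of Ekedahl \cite{Ek}. We prove it for every measure when a universal sheaf exists, and for the Hodge--Deligne polynomial in all cases. This covers all the conclusions on Betti and Hodge numbers. For an arbitrary measure in the absence of a universal sheaf, \eqref{rule} is proved neither here nor in \cite{Y1}. The congruence \eqref{st} does not depend on it.

The hard part of the theorem is to bound the dimension of the locus of sheaves with non-reduced support. In \cite{Y1} this takes Section 4 and a long case analysis in the appendix. Chaudouard and Laumon \cite{CL} proved a sharp bound for twisted Higgs bundles, and Maulik and Shen \cite{MS} proved one for toric del Pezzo surfaces. Yuan \cite{Y2} then obtained the sharp bound in general. That proof treats multiples of a smooth curve through stacks of chains of sheaves. It reaches singular curves by successive blow-ups, with an inequality controlling the change of filtration type, and finally puts the components together. The simplest earlier route to the theorem that we know combines \cite{Y2} with the comparison in \cite[\S5]{Y1}, refined in \cite[\S3]{Y3}. For Betti numbers on del Pezzo surfaces there is also the approach of \cite{PSSZ} through perverse filtrations, which builds on \cite{MS,Y2}.

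Our strategy starts, as Yuan's does, from non-split extensions
\begin{equation}\label{ext}
0\to K\to E\to F\to0
\end{equation}
of a 1-dimensional sheaf $F$. When $E$ is torsion free it is a twisted ideal sheaf, and this is the link with $X^{[n]}$. In \cite{Y1} the extensions with torsion are an error term, to be bounded by other means. We observe that they yield the bound themselves. The torsion $T\subset E$ is a pure sheaf with smaller support than $F$, and $\Ext^2(E/T,T)=0$ simply because $E/T$ is torsion free. So Riemann--Roch counts the possible $E$, and induction on the support gives the sharp bound. No filtration types or blow-ups occur, and the only other input is a count of commuting nilpotent matrices. The comparison also becomes shorter. We estimate one exceptional set in the relative Hilbert scheme and need no separate estimates on $X^{[n]}$, which is why the hypothesis on $L+K$ disappears.

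Several ingredients are not new. The correspondence \eqref{ext} and Lemma \ref{bn} come from \cite[\S5]{Y1}, and the inequality in Proposition \ref{fibre} is that of \cite[Corollary 1.3]{Y2}. Bounding families of sheaves on an integral curve by means of its Hilbert scheme goes back to Altman, Iarrobino and Kleiman \cite{AIK}. Removing the torsion of $E$ is dual to extracting a stable pair from a sheaf with a section, a familiar step in curve counting; see \cite[Appendix B]{PT} and \cite{B2}.

Section 2 describes the extensions \eqref{ext}. Section 3 proves the dimension bound, and Section 4 proves the theorem. Section 5 recovers the explicit results of \cite{Y1} for $\p^2$ and for Hirzebruch surfaces.

\section{Extensions and Hilbert schemes of curves.}
\emph{Notations.}

(1) Stacks are algebraic and of finite type over $\mathbb{C}$, with affine stabilizers. A motivic measure is a ring homomorphism $\mu_A$ from their Grothendieck ring \cite[\S3]{B1} to a commutative ring $A$. It is additive over stratifications, and a vector bundle of rank $r$ multiplies it by $\bl^r$. It is unchanged by a \emph{geometric bijection}, that is, a representable morphism which is an equivalence on $\mathbb{C}$-points. The elements $\bl$ and $\bl^r-1$ ($r>0$) are invertible. Since $\bl^{-1}=\mu_A(B\mathbb{G}_a)$, we have $\bl^kA_r=A_{r+k}$ for all $k\in\mathbb{Z}$.

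(2) A \emph{pure sheaf} is either zero or pure of dimension one. Its \emph{support} is its Fitting support, an effective divisor which is additive in exact sequences. A \emph{bounded stack of pure sheaves} is a locally closed substack of finite type in the stack of all pure sheaves. For every effective divisor $C$, including $0$, we put $g_C=1+\frac12C.(C+K)$.

(3) The dual $F^*=\mathcal{E}xt^1(F,K)$ defines an involution of the stack of pure sheaves which preserves supports \cite[\S1.1]{HL}. By Serre duality it exchanges $h^0$ and $h^1$.

(4) From now on $L$ is as in Theorem \ref{intro}, and $g=g_C$ for $C\in|L|$. Pure sheaves with integral support are stable, and they form an open substack $\mn(L,\chi)\subset\mm(L,\chi)$.

\medskip
If $C\in|L|$ is integral, then $H^1(L|_C)=H^0(K|_C)^\vee=0$ because $K.C<0$. As $H^1(\mo_X)=0$, we get
\begin{equation}\label{dimL}
\dim|L|=h^0(L|_C)=L^2-(g-1)=\tfrac12L.(L-K).
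\end{equation}

The next lemma is classical \cite{Br,Ia}. We include the standard argument with matrices (compare \cite{Ba}).

\begin{lemma}\label{hilb}
For every effective divisor $D\subset X$, the Hilbert scheme $D^{[\ell]}$ has dimension at most $\ell$.
\end{lemma}
\begin{proof}
Subschemes of $X$ of length $k>0$ concentrated at a given point correspond to $GL_k$-orbits of triples $(\alpha,\beta,v)$, where $\alpha,\beta$ are commuting nilpotent $k\times k$ matrices and $v$ is a cyclic vector. The action is free. There are finitely many conjugacy classes for $\alpha$, and $\beta$ lies in the hyperplane of traceless matrices in the centralizer of $\alpha$. So the pairs $(\alpha,\beta)$ depend on at most $k^2-1$ parameters, and the subschemes on at most $(k^2-1)+k-k^2=k-1$. Moving the point along $D$ adds one parameter. Now sum over the points of a subscheme.
\end{proof}

Let $D\neq0$ be an effective divisor and $Z\subset D$ a finite subscheme, with ideal $I_Z\subset\mo_X$. The inclusion $\mo_X(-D)\subset I_Z$ gives a non-split sequence
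\begin{equation}\label{basic}
0\to K\xrightarrow{s_D}I_Z(K+D)\to F_{D,Z}\to0.
\end{equation}
Here $F_{D,Z}\subset\mo_D(K+D)$ is pure with support $D$, and
\begin{equation}\label{chi}
\chi(F_{D,Z})=g_D-1-\operatorname{length}Z.
\end{equation}

\begin{lemma}\label{tors}
Let $F$ be pure with support $C$, let \eqref{ext} be a non-split extension, and let $T$ be the torsion subsheaf of $E$. Then $T$ embeds in $F$, and
\[0\to K\to E/T\to F/T\to0\]
is isomorphic to \eqref{basic} for a unique pair $(D,Z)$ with $D\neq0$, by a unique isomorphism fixing $K$. The sheaf $T$ is pure with support $C-D$. In particular $T=0$ if $C$ is integral.
\end{lemma}
\begin{proof}
We have $K\cap T=0$ in $E$, so $T$ embeds in $F$ and $K$ embeds in $E/T$. The double dual of $E/T$ is a line bundle, and the map from $K$ identifies it with $K(D)$ for a unique effective divisor $D$. Thus $K\subset E/T=I_Z(K+D)$ with $Z$ finite, and this inclusion says that $Z\subset D$. If $D$ were zero, $K\to E/T$ would be an isomorphism and the extension would split. The remaining claims follow from the purity of $F$ and the additivity of supports.
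\end{proof}

\begin{defn}
For a bounded stack $\ms$ of pure sheaves, let $\me(\ms)$ be the stack of non-split extensions \eqref{ext} with $F\in\ms$, where isomorphisms are required to fix $K$. Let
\[P_n=\{(C,Z)\in|L|\times X^{[n]}: Z\subset C\},\]
which is empty for $n<0$, and let $P_n^{int}$ be the open subset where $C$ is integral.
\end{defn}

We have $\Hom(F,K)=0$ and $\Ext^1(F,K)=H^1(F)^\vee$. So over the reduced stratum of $\ms$ where $h^1(F)=b$, the stack $\me(\ms)$ is a vector bundle of rank $b$ with its zero section removed.

\begin{coro}\label{abel}
Let $\chi$ be any integer and $n=g-1-\chi$. Then $\dim P_n\leq L^2-\chi$, and \eqref{basic} defines a geometric bijection $P_n^{int}\to\me(\mn(L,\chi))$.
\end{coro}
\begin{proof}
The first claim follows from \eqref{dimL} and Lemma \ref{hilb}, and the second from \eqref{chi} and Lemma \ref{tors}.
\end{proof}

\section{Sheaves with a fixed support.}
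\begin{prop}\label{fibre}
Let $C$ be an effective divisor such that $K.\Gamma\leq0$ for each of its components $\Gamma$. Then every bounded stack $\ms$ of pure sheaves with support $C$ satisfies $\dim\ms\leq g_C-1$.
\end{prop}
\begin{proof}
We use induction on the number of components of $C$, counted with multiplicity. For $C=0$ the only sheaf is zero, and $g_C-1=0$.

Let $C\neq0$. We may assume that $\chi=\chi(F)$ is constant on $\ms$. Twisting by a line bundle changes neither $C$ nor $\dim\ms$. By Serre vanishing for the bounded family of duals $F^*$, after a sufficiently negative twist we have
\[\chi<0\qquad\text{and}\qquad\Hom(K,F)=0\quad\text{for all }F\in\ms.\]
Since $h^1(F)\geq-\chi>0$, we get
\begin{equation}\label{lower}
\dim\ms-\chi\leq\dim\me(\ms).
\end{equation}

Lemma \ref{tors} attaches a triple $(D,Z,T)$ with $0<D\leq C$ to each point of $\me(\ms)$. By generic flatness and the openness of torsion freeness, $\me(\ms)$ has a finite stratification such that on each stratum $\me'$ the divisor $D$ is constant, and $Z$ and $T$ form flat families with $\ell=\operatorname{length}Z$ and $\chi(T)$ constant. Put $R=C-D$. The pair $(Z,T)$ defines a morphism
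\[\me'\to D^{[\ell]}\times\ms',\]
where $\ms'$ is a bounded stack of pure sheaves with support $R$. By induction,
\begin{equation}\label{one}
\dim\ms'\leq g_R-1.
\end{equation}
By Lemma \ref{hilb}, and by \eqref{chi} applied to $F/T=F_{D,Z}$,
\begin{equation}\label{two}
\dim D^{[\ell]}\leq\ell=g_D-1-\chi+\chi(T).
\end{equation}

Fix $(Z,T)$ in the image and write $I=I_Z(K+D)$. A point of the fibre is given by an extension
\[0\to T\to E\to I\to0\]
together with a lift $K\to E$ of $s_D$. The lift is unique, because $\Hom(K,T)\subset\Hom(K,F)=0$. In particular every isomorphism of extensions preserves it. So the map from the fibre to the stack $[\Ext^1(I,T)/\Hom(I,T)]$ of all extensions is injective on isomorphism classes and bijective on automorphism groups. Since $I$ is torsion free,
\[\Ext^2(I,T)=\Hom(T,I\otimes K)^\vee=0.\]
Hence the dimension of the fibre is at most
\begin{equation}\label{three}
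-\chi(I,T)=-\chi(T(-K-D))=(K+D).R-\chi(T).
\end{equation}
Here $\chi(-,-)$ is the Euler form, and we used $\chi(\mo_Z,T)=0$, which holds because $T$ has rank zero.

When we add \eqref{one}, \eqref{two} and \eqref{three}, the term $\chi(T)$ cancels:
\[\dim\me'\leq(g_R-1)+(g_D-1)+D.R+K.R-\chi=g_C-1+K.R-\chi.\]
As $K.R\leq0$, the proposition follows from \eqref{lower}.
\end{proof}

\begin{coro}\label{nonint}
For every $\chi$ we have $\dim\mm(L,\chi)\leq L^2$ and $\dim\big(\mm(L,\chi)\setminus\mn(L,\chi)\big)\leq L^2-\rho_L$.
\end{coro}
\begin{proof}
Apply Proposition \ref{fibre} to the fibres of the support map to $|L|$, and use \eqref{dimL}.
\end{proof}

\begin{rem}\label{sharp}
The constant called $\rho_L$ in \cite[Theorem 4.17]{Y1} is a lower bound for the codimension of the non-integral locus in certain stacks $\mm^a_\bullet(L,\chi)$, valid for all $a$ and $\chi$. These stacks have dimension $L^2$, and as $a$ grows they exhaust the pure sheaves with invariants $(L,\chi)$. Such a constant cannot exceed ours. Indeed, the stack of line bundles on the non-integral curves of $|L|$ is smooth over the set of those curves, of relative dimension $h^1(\mo_C)-h^0(\mo_C)=g-1$. So a neighbourhood of finite type of the trivial bundles is a bounded family of pure sheaves of dimension $L^2-\rho_L$.
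\end{rem}

\section{The comparison of motivic measures.}
\begin{lemma}\label{bn}
Let $a,b>0$. The locus in $\mn(L,a-b)$ where $h^0(F)=a$ and $h^1(F)=b$ has dimension at most $L^2-\max\{a,b\}$.
\end{lemma}
\begin{proof}
Call this locus $\ms$. By Corollary \ref{abel}, $\dim\ms+b=\dim\me(\ms)\leq L^2-(a-b)$, so $\dim\ms\leq L^2-a$. Duality exchanges $a$ and $b$.
\end{proof}

Let $\chi_0$, $n$ and $m$ be as in Theorem \ref{intro}. Write $\mn=\mn(L,\chi_0)$ and
\[p=-\chi_0,\qquad q=\chi_0-K.L+1,\qquad\delta=L^2+p-m.\]
Then $p,q\geq1$, $n=g-1+p$ and $m=\min\{\rho_L,p,q\}$. In particular
\begin{equation}\label{small}
\dim\mn\leq L^2\leq\delta,\qquad\dim\mh^n=2n-1=L^2+p-q\leq\delta.
\end{equation}
Sending $(C,Z)$ to $F=F_{C,Z}$ and to $I_Z(C)\otimes L^{-1}$ gives two morphisms
\[\mn\xleftarrow{\ \phi\ }P_n^{int}\subset P_n\xrightarrow{\ \psi\ }\mh^n.\]
By Corollary \ref{abel} we may treat the fibres of $\phi$ as $H^1(F)^\vee\setminus\{0\}$. The fibres of $\psi$ are $H^0(I_Z(L))\setminus\{0\}$. Both maps are onto, since $h^1(F)\geq p$ and $h^0(I_Z(L))\geq h^0(L)-n=q$. At a point $(C,Z)$ of $P_n$ we have
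\begin{equation}\label{jump}
h^1(F)=p+h^0(F),\qquad h^0(I_Z(L))=1+h^0(F(-K))=q+h^1(F(-K)).
\end{equation}
For the second formula, twist \eqref{basic} by $-K$ and use $H^1(\mo_X)=0$.

\begin{lemma}\label{bad}
Let $W\subset P_n$ be the set where $C$ is not integral, or $h^0(F)>0$, or $h^1(F(-K))>0$. Then $\dim W\leq\delta$.
\end{lemma}
\begin{proof}
We split $W$ into three parts, one for each term of $m=\min\{\rho_L,p,q\}$.

The part where $C$ is not integral has dimension at most $\dim|L|-\rho_L+n=L^2+p-\rho_L$, by Lemma \ref{hilb}.

Next let $C$ be integral and $h^0(F)>0$. For a given value $b=h^1(F)>0$, these sheaves form a locus of dimension at most $L^2-b$ by Lemma \ref{bn}, and the fibres of $\phi$ have dimension $b$. So this part has dimension at most $L^2$.

Finally let $C$ be integral, $h^0(F)=0$ and $h^1(F(-K))>0$. Then $h^0(F(-K))\geq q$ by \eqref{jump}. By Lemma \ref{bn} applied to $F(-K)$, these sheaves form a locus of dimension at most $L^2-q$. The fibres of $\phi$ have dimension $p$, so this part has dimension at most $L^2+p-q$.
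\end{proof}

\begin{thm}\label{main}
Under the hypotheses of Theorem \ref{intro}, the congruence \eqref{st} holds. That is,
\[\mu_A(\mm(L,\chi))\equiv\bl^{q-p}\mu_A(\mh^n)\pmod{A_{L^2-m}}.\]
\end{thm}
\begin{proof}
Let $\mn^\circ\subset\mn$ and $\mh^\circ\subset\mh^n$ be the open substacks where $h^1(F)=p$ and $h^0(I_Z(L))=q$ respectively. Up to geometric bijection, their preimages are vector bundles of ranks $p$ and $q$ with the zero sections removed. By \eqref{jump}, both preimages contain $P_n\setminus W$. So Lemma \ref{bad} gives
\[(\bl^p-1)\mu_A(\mn^\circ)\equiv\mu_A(P_n)\equiv(\bl^q-1)\mu_A(\mh^\circ)\pmod{A_\delta}.\]
The preimages of $\mn\setminus\mn^\circ$ and $\mh^n\setminus\mh^\circ$ lie in $W$, so these complements have dimensions at most $\delta-p$ and $\delta-q$. We may therefore replace $\mn^\circ$ by $\mn$ and $\mh^\circ$ by $\mh^n$. By \eqref{small} we may also drop the two terms $-1$. Dividing by $\bl^p$, we obtain
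\[\mu_A(\mn)\equiv\bl^{q-p}\mu_A(\mh^n)\pmod{A_{L^2-m}}.\]
Twisting by $L'$, after dualizing if necessary, identifies $\mn(L,\chi)$ with $\mn$. Corollary \ref{nonint} now finishes the proof.
\end{proof}

\begin{coro}\label{scheme}
The congruence \eqref{sc} holds whenever \eqref{rule} does. This is the case

(1) for every measure, if $M(L,\chi)$ carries a universal sheaf;

(2) for every $\chi$, if $\mu_A$ is the Hodge--Deligne polynomial, with $A=\mathbb{Q}(u,v)$.

\noindent In particular, the Hodge--Deligne polynomial of $M(L,\chi)$ agrees with $(uv)^{q-p}$ times that of $X^{[n]}$ in all total degrees greater than $2(L^2+1-m)$.
\end{coro}
\begin{proof}
For the first claim, multiply \eqref{st} by $\bl-1$.

The stack $\mm(L,\chi)$ is a $\mathbb{G}_m$-gerbe over $M=M(L,\chi)$. For $t\gg0$ the spaces $H^0(F(t))$ form a vector bundle on it, of some rank $r>0$, on which scalars act with weight one. The complement $Y$ of the zero section is an \'etale locally trivial $\p^{r-1}$-bundle over $M$, and $\mu_A(Y)=(\bl^r-1)\mu_A(\mm(L,\chi))$. So \eqref{rule} is equivalent to $\mu_A(Y)=\mu_A(\p^{r-1})\mu_A(M)$. In case (1) this holds because $Y$ is the projectivization of a vector bundle. In case (2) it follows from the Leray--Hirsch theorem with rational coefficients, applied to the powers of $c_1(\omega_{Y/M})$.

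Every stack is stratified by quotients of varieties by general linear groups \cite[\S3]{B1}. So in case (2) the elements of $A_k$ are rational functions of total degree at most $2k$, and the last claim follows.
\end{proof}

\section{The plane and Hirzebruch surfaces.}
On a del Pezzo surface every nontrivial effective $L$ is $K$-negative. By \eqref{dimL}, the curves $\Gamma_1+\dots+\Gamma_r\in|L|$ whose components $\Gamma_i$ are integral and have prescribed classes form a set of codimension $\sum_{i<j}\Gamma_i.\Gamma_j$. So $\rho_L$ is the least such sum with $r\geq2$. The bounds below are at least those of \cite[Example 4.18]{Y1}; compare \cite[\S1]{PSSZ}.

\begin{example}
(1) On $\p^2$, with $H$ the class of a line and $d\geq2$, we get $\rho_{dH}=d-1$.

(2) Let $X=\p(\mo_{\p^1}\oplus\mo_{\p^1}(e))$ with $e\in\{0,1\}$, with fibre $f$ and a section $\sigma$ such that $\sigma^2=-e$. Let $L=a\sigma+bf$ with $a>0$ and $b>ae$, so that $L$ is very ample. Then
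\[\rho_L\geq\min\{a,\ b-(a-1)e\}.\]
Indeed, each $\Gamma_i$ has either the class $\sigma$ or a nef class $a_i\sigma+b_if$ with $b_i\geq1$. If exactly $k\geq1$ of them have class $\sigma$, the sum is at least
\[-e\tbinom k2+k\sigma.(L-k\sigma)=k(b-ae)+e\tbinom{k+1}2\geq b-(a-1)e.\]
If none has, we may assume $b_1>a_1e$, and the sum is at least
\[\Gamma_1.(L-\Gamma_1)=a_1(b-b_1)+(a-a_1)(b_1-a_1e)\geq a.\]
\end{example}

We finish with \cite[Theorem 1.1]{Y1}, in the wider range obtained in \cite{Y2}.

\begin{thm}
Let $d\geq2$, and let $M^{ss}$ be the moduli space of semistable 1-dimensional sheaves on $\p^2$ with determinant $dH$ and Euler characteristic $\chi$. Suppose that $M^{ss}$ is smooth, and let $i+j\leq2d-3$. Then $h^{i,j}(M^{ss})=0$ if $i\neq j$. If $i=j$, it is the coefficient of $z^i$ in
\[(1-z)\prod_{k\geq1}(1-z^k)^{-3}=1+2z+6z^2+13z^3+29z^4+57z^5+113z^6+\cdots.\]
For $d\geq8$ this determines all Betti and Hodge numbers in degrees up to $13$.
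\end{thm}
\begin{proof}
Choose $\chi_0\equiv\chi\pmod d$ with $-2d\leq\chi_0<-d$. Then $m=d-1$ and $n>\frac12d(d-1)\geq2d-4$.

A point of $M^{ss}\setminus M(dH,\chi)$ is a sum of at least two stable sheaves, of degrees $d_k$ adding up to $d$. By Corollary \ref{nonint}, such points form a set of dimension at most
\[\max\sum_k(d_k^2+1)\leq(d-1)^2+3\leq d^2+1-m.\]
So the last claim of Corollary \ref{scheme} also holds for $M^{ss}$. This variety is projective and irreducible of dimension $d^2+1$ \cite{LP}. Poincar\'e duality on both sides gives $h^{i,j}(M^{ss})=h^{i,j}((\p^2)^{[n]})$ for $i+j<2m$.

By \cite{GS}, the cohomology of $(\p^2)^{[n]}$ consists of classes of type $(i,i)$, and $h^{i,i}$ is the coefficient of $z^it^n$ in
\[\prod_{k\geq1}\big((1-z^{k-1}t^k)(1-z^kt^k)(1-z^{k+1}t^k)\big)^{-1}.\]
Once the factor $(1-t)^{-1}$ is removed, only monomials $z^it^s$ with $s\leq2i$ occur. So for $n\geq2i$ the coefficient is found by removing that factor and setting $t=1$. This gives the stated series.
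\end{proof}

\begin{thebibliography}{PSSZ}
\bibitem[AIK]{AIK} A. Altman, A. Iarrobino, S. Kleiman, \emph{Irreducibility of the compactified Jacobian}, in: Real and complex singularities (Oslo, 1976), 1--12.
\bibitem[Ba]{Ba} V. Baranovsky, \emph{The variety of pairs of commuting nilpotent matrices is irreducible}, Transform. Groups 6 (2001), 3--8.
\bibitem[Br]{Br} J. Brian\c{c}on, \emph{Description de $Hilb^n\mathbb{C}\{x,y\}$}, Invent. Math. 41 (1977), 45--89.
\bibitem[B1]{B1} T. Bridgeland, \emph{An introduction to motivic Hall algebras}, Adv. Math. 229 (2012), 102--138.
\bibitem[B2]{B2} T. Bridgeland, \emph{Hall algebras and curve-counting invariants}, J. Amer. Math. Soc. 24 (2011), 969--998.
\bibitem[CL]{CL} P.-H. Chaudouard, G. Laumon, \emph{Un th\'eor\`eme du support pour la fibration de Hitchin}, Ann. Inst. Fourier 66 (2016), 711--727.
\bibitem[Ek]{Ek} T. Ekedahl, \emph{The Grothendieck group of algebraic stacks}, arXiv:0903.3143.
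\bibitem[GS]{GS} L. G\"ottsche, W. Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. 296 (1993), 235--245.
\bibitem[HL]{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.
\bibitem[Ia]{Ia} A. Iarrobino, \emph{Punctual Hilbert schemes}, Mem. Amer. Math. Soc. 188 (1977).
\bibitem[LP]{LP} J. Le Potier, \emph{Faisceaux semi-stables de dimension 1 sur le plan projectif}, Rev. Roumaine Math. Pures Appl. 38 (1993), 635--678.
\bibitem[MS]{MS} D. Maulik, J. Shen, \emph{Cohomological $\chi$-independence for moduli of one-dimensional sheaves and moduli of Higgs bundles}, arXiv:2012.06627.
\bibitem[PT]{PT} R. Pandharipande, R. P. Thomas, \emph{Stable pairs and BPS invariants}, J. Amer. Math. Soc. 23 (2010), 267--297.
\bibitem[PSSZ]{PSSZ} W. Pi, J. Shen, F. Si, F. Zhang, \emph{Cohomological stabilization, perverse filtrations, and refined BPS invariants for del Pezzo surfaces}, arXiv:2406.10004.
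\bibitem[Y1]{Y1} Y. Yuan, \emph{Motivic measures of moduli spaces of 1-dimensional sheaves on rational surfaces}, arXiv:1509.00143. Numbering follows the version of September 2015.
\bibitem[Y2]{Y2} Y. Yuan, \emph{Sheaves on non-reduced curves in a projective surface}, arXiv:2111.10071.
\bibitem[Y3]{Y3} Y. Yuan, \emph{Some Betti numbers of the moduli of 1-dimensional sheaves on $\p^2$}, arXiv:2207.08060.
\end{thebibliography}

\end{document}
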